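\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\vz}{\vee_{\mZ}}
\newcommand{\wz}{\wedge_{\mZ}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cl}{cl}

\title{Recognizing the Cyclic Flats of an $\mL$-Polymatroid}
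\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which subsets $\mZ$ of a finite complemented modular lattice $\mL$, with or without prescribed ranks $\lambda$, are the cyclic flats of an $\mL$-polymatroid. The characterization of Byrne and Fulcher needs weights on the atoms as additional data, and one of its axioms ranges over all of $\mL$. We give local axioms that can be checked in polynomial time, and we determine when the atom weights can be eliminated. Pairs $(\mZ,\lambda)$ can be recognized in polynomial time if $\mL$ has height at most three, or has boundedly many lines with three or more atoms. In contrast, every $\mL$ of height at least four with $t$ such lines encodes all instances of 3-SAT up to a size of order $t^{1/17}$. For $q$-polymatroids on $\F_q^n$, recognizing $(\mZ,\lambda)$ is polynomial for $n\leq3$ and NP-complete for each $n\geq4$, while recognizing $\mZ$ alone is polynomial for $n\leq4$ and NP-complete for each $n\geq5$. Both problems are also NP-complete for each fixed $q$.
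\end{abstract}

\tableofcontents

\section{Introduction}

Cyclic flats give a convenient way to construct matroids. By a theorem of Sims \cite{Sims} and of Bonin and de Mier \cite{BdM}, one may write down a lattice of sets with proposed ranks, and decide whether it comes from a matroid by inspecting its members two at a time. The same is true for $q$-matroids \cite{AB}. Alfarano and Degen \cite{AD} have recently proved it on every finite modular lattice, for rank functions that increase by $0$ or $1$ along each cover. The list of cyclic flats has also been studied as an input format for algorithms \cite{Mayhew}.

A polymatroid is not determined by its cyclic flats and their ranks, and Csirmaz's characterization \cite{Cs} includes the ranks of the singletons among the data; see also \cite{BCF}. Byrne and Fulcher \cite{BF} carried this theory over to $\mL$-polymatroids, where $\mL$ is a finite complemented modular lattice. Their main theorem \cite[Theorem 5.6]{BF} concerns a lattice $\mZ\subseteq\mL$ with weights $\lambda$, together with weights $f$ on the atoms of $\mL$. It asserts that, under six axioms, a convolution of $\lambda$ and $f$ is a rank function with cyclic flats $\mZ$. Two features separate it from the matroid theorem. Its first axiom is a condition on the minimizers of the convolution at every element of $\mL$. Moreover, it can only be applied to a weighted lattice $(\mZ,\lambda)$ once a suitable $f$ has been found.

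In this paper we remove the first feature, and we determine when the second can be removed. We replace the global axiom by two local ones, the first on lines and the second on covers of members of $\mZ$. The result, Theorem~\ref{th:local}, is a bijection between $\mL$-polymatroids and the triples $(\mZ,\lambda,f)$ that satisfy our axioms. It also supplies a bound on $f$ that is missing from the statement in \cite{BF}; see Remark~\ref{rem:BF}.

We then consider $(\mZ,\lambda)$ on its own. Suppose that each meet in $\mZ$ is at most one step below the corresponding meet in $\mL$, as always happens when $\mL$ has height at most three. We show that there is then a canonical choice of $f$, which works if any choice does (Theorem~\ref{th:canonical}). If $\mL$ has a bounded number $t$ of lines with three or more atoms, then the problem reduces to linear programming (Theorem~\ref{th:LP}). Our main result, Theorem~\ref{th:weighted}, shows that these restrictions are needed: in \emph{every} $\mL$ of height at least four, the problem encodes all instances of 3-SAT of size up to $t^{1/17}/4$.

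Finally, we discard $\lambda$ as well. Bonin and de Mier asked which lattices of sets are the cyclic flats of a matroid \cite[Problem 6.1]{BdM}. We answer the corresponding question for $\mL$-polymatroids in height at most four (Theorem~\ref{th:four}), and show that it is NP-complete in every greater height (Theorem~\ref{th:unweighted}). For $q$-polymatroids on $\F_q^n$ this gives the following classification.
\begin{center}
\begin{tabular}{lll}
\hline
Prescribed data & Polynomial time & NP-complete\\
\hline
$(\mZ,\lambda,f)$ & all $n$ and $q$ & \\
$(\mZ,\lambda)$ & $n\leq3$ & each fixed $n\geq4$; each fixed $q$\\
$\mZ$ & $n\leq4$ & each fixed $n\geq5$; each fixed $q$\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:prelim} fixes notation and collects the facts on cyclic flats that we need. The local axioms are the subject of Section~\ref{sec:local}, and Section~\ref{sec:positive} contains the characterizations without atom weights. Sections~\ref{sec:weighted} and~\ref{sec:unweighted} give the two hardness theorems. In Section~\ref{sec:final} we compare our axioms with earlier ones and note what is left open.

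\section{Preliminaries}\label{sec:prelim}

Throughout, $\mL$ is a finite complemented modular lattice with least element $\zero$, greatest element $\one$ and height function $\h$. The subspace lattice of $\F_q^n$ is denoted by $\mL(\F_q^n)$.

\begin{definition}
Let $A\leq B$ in $\mL$.
\begin{enumerate}
\item We write $\mA$ for the set of atoms of $\mL$, and $\mA(A,B)=\{a\in\mA:a\leq B,\ a\nleq A\}$.
\item We write $A\lessdot B$ if $B$ covers $A$ in $\mL$. In this case $\mA(A,B)$ is the \emph{layer} of the cover.
\item \emph{Lines}, \emph{planes} and \emph{solids} are the elements of height $2$, $3$ and $4$. A line is \emph{thick} if it contains at least three atoms. We let $v=|\mA|$, and let $t$ be the number of thick lines.
\item For $f:\mA\to\RR_{\geq0}$ and $S\subseteq\mA$ we put $f(S)=\sum_{a\in S}f(a)$, and
\[
\mu_f(A,B)=\min\Bigl\{f(S):S\subseteq\mA,\ A\vee\bigvee S=B\Bigr\}.
\]
\end{enumerate}
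\end{definition}

Clearly $\mu_f(A,C)\leq\mu_f(A,B)+\mu_f(B,C)$ for $A\leq B\leq C$. The number $\mu_f(A,B)$ is the least weight of a basis of a matroid, so the greedy algorithm computes it \cite[Chapter 19]{Welsh}.

We use the following classical facts \cite{Birkhoff}. Every element of $\mL$ is a join of atoms, every interval is complemented, and $\h(X)+\h(Y)=\h(X\vee Y)+\h(X\wedge Y)$. The lattice $\mL$ is a direct product of irreducible \emph{factors}, and two distinct atoms span a thick line exactly when they belong to the same factor. A factor of height at least three is a projective space of some order $q\geq2$. Its lines have $q+1$ atoms, and its atoms all lie on equally many lines. It has at least $q^2+q+1$ atoms, and at least as many lines as atoms.

\begin{definition}[\cite{BF}]
An \emph{$\mL$-polymatroid} is given by a \emph{rank function} $r:\mL\to\RR$ that is increasing, has $r(\zero)=0$, and satisfies $r(X)+r(Y)\geq r(X\vee Y)+r(X\wedge Y)$ for all $X,Y$. It is a \emph{$q$-polymatroid} if $\mL=\mL(\F_q^n)$. An element $X$ is a \emph{flat} if $r(X)<r(Y)$ for all $Y>X$.
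\end{definition}

Since $\mL$ is modular, it is enough to check the submodular inequality on intervals of length two \cite[Corollary 3.7]{BF}. Meets of flats are flats, and the least flat $\cl(X)$ above $X$ has the same rank as $X$. Submodularity also gives
\begin{equation}\label{eq:sub}
r(B)-r(A)\leq\mu_r(A,B)\qquad\text{for }A\leq B.
\end{equation}

\begin{definition}
A cover $H\lessdot X$ is \emph{free}, of \emph{weight} $w$, if $r(X)-r(H)=r(a)=w>0$ for all $a\in\mA(H,X)$. An element $X$ is \emph{cyclic} if no cover $H\lessdot X$ is free.
\end{definition}

By \eqref{eq:sub}, this agrees with \cite[Definition 4.3]{BF}. Parts 1--4 of the next lemma are essentially contained in \cite[Section 4]{BF}. We include the short proof.

\begin{lemma}\label{lem:basic}
Let $r$ be a rank function on $\mL$.
\begin{enumerate}
\item If $H\lessdot X$ is free, then every cyclic $C\leq X$ lies below $H$. If $X$ is also a flat, then so is $H$.
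\item Joins and closures of cyclic elements are cyclic.
\item There is a chain of free covers from the greatest cyclic element $\cyc(X)\leq X$ up to $X$, and $r(X)=r(\cyc(X))+\mu_r(\cyc(X),X)$. If $X$ is a flat, then so is $\cyc(X)$.
\item The cyclic flats form a lattice with least element $\cl(\zero)$, join $\cl(Z_1\vee Z_2)$ and meet $\cyc(Z_1\wedge Z_2)$.
\item If $H\lessdot X$ is free of weight $w$ and all lines in $X$ are thick, then every atom of $X$ has rank at most $w$. In particular, on a thick line that is not cyclic, at most one atom fails to have the maximum rank.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part 1, if $C\nleq H$, then $C\wedge H\lessdot C$. Each atom $a$ in the layer of this cover satisfies
\[
r(a)\geq r(C)-r(C\wedge H)\geq r(X)-r(H)=r(a)>0,
\]
so $C$ is not cyclic. If $X$ is a flat, then $H\leq\cl(H)\leq X$, and $r(H)<r(X)$ forces $\cl(H)=H$.

Let $C_1,C_2$ be cyclic. By Part 1, a free cover $H\lessdot C_1\vee C_2$ would have $C_1,C_2\leq H$, and a free cover $H\lessdot\cl(C_1)$ would have weight zero. This proves Part 2.

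For Part 3, descend from $X$ along free covers for as long as possible. By Part 1 we arrive at $\cyc(X)$, and we pass only through flats if $X$ is a flat. Choosing one atom from each layer shows that equality holds in \eqref{eq:sub}. Part 4 follows from Parts 2 and 3.

For Part 5, let $b\leq H$ be an atom and let $a\in\mA(H,X)$. A third atom $c$ of the line $a\vee b$ also lies in $\mA(H,X)$. Submodularity for $a\vee b$ and $H$ gives $r(b)+w\leq r(a\vee b)\leq r(a)+r(c)=2w$.
\end{proof}

\begin{definition}
Let $\mZ\subseteq\mL$, $\lambda:\mZ\to\RR$ and $f:\mA\to\RR_{\geq0}$. A rank function $r$ \emph{realizes} $\mZ$ if $\mZ$ is its set of cyclic flats. It realizes $(\mZ,\lambda)$ if also $r|_{\mZ}=\lambda$, and it realizes $(\mZ,\lambda,f)$ if in addition $r|_{\mA}=f$. The \emph{weighted problem} is to decide whether $(\mZ,\lambda)$ is realizable. The \emph{unweighted problem} is to decide whether $\mZ$ is realizable.
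\end{definition}

In algorithmic statements, $\mL$ is given by its atoms and lines, an element is given by its set of atoms, and numbers in the input are rational. Thus $\mL(\F_q^n)$ has a description of size polynomial in $q^n$, although it has at least $q^{\lfloor n^2/4\rfloor}$ elements. Joins are computed by closing under lines. An element $X$ has as many lower covers as atoms. These can be listed recursively in polynomial time: once one lower cover $H$ is fixed, every other one is the join of an atom and a lower cover of $H$.

\section{Local Axioms for the Cyclic Flats of an \texorpdfstring{$\mL$}{L}-Polymatroid}\label{sec:local}

A \emph{lattice} $\mZ\subseteq\mL$ will mean a subset that is a lattice under the induced order. We denote its operations by $\vz,\wz$ and its bounds by $0_\mZ,1_\mZ$. The symbols $\vee$, $\wedge$ and $\lessdot$ always refer to $\mL$. Given $\lambda:\mZ\to\RR$, we put
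\[
\delta(Z_1,Z_2)=\lambda(Z_1)+\lambda(Z_2)-\lambda(Z_1\vz Z_2)-\lambda(Z_1\wz Z_2).
\]

\begin{definition}\label{def:axioms}
Let $\mZ\subseteq\mL$ be a lattice, $\lambda:\mZ\to\RR$ and $f:\mA\to\RR_{\geq0}$. The \emph{local axioms} are the following, in which $Z,Z_1,Z_2\in\mZ$ and $a,b,c\in\mA$.
\begin{description}
\item[(C1)] $\lambda(0_\mZ)=0$; $f(a)>0$ if $a\nleq0_\mZ$; and $f(a)\leq\lambda(Z)$ if $a\leq Z$.
\item[(C2)] If $Z_1<Z_2$, then $0<\lambda(Z_2)-\lambda(Z_1)\leq\mu_f(Z_1,Z_2)$.
\item[(C3)] If $Z_1\leq H\lessdot Z_2$, then $\lambda(Z_2)-\lambda(Z_1)<\mu_f(Z_1,H)+\max\{f(a):a\in\mA(H,Z_2)\}$.
\item[(C4)] $\mu_f(Z_1\wz Z_2,\,Z_1\wedge Z_2)\leq\delta(Z_1,Z_2)$.
\item[(C5)] If $c\leq a\vee b$ and $f(c)>\max\{f(a),f(b)\}$, then there is $W\in\mZ$ with $W\geq a\vee b$ and $\lambda(W)\leq f(a)+f(b)$.
\item[(C6)] If $Z\lessdot X$, $a,c\in\mA(Z,X)$ and $f(c)>f(a)$, then there is $W\in\mZ$ with $W\geq X$ and $\lambda(W)\leq\lambda(Z)+f(a)$.
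\end{description}
\end{definition}

Axioms (C1)--(C4) are modelled on those of \cite{BF,Cs}. Axioms (C5) and (C6) take the place of the global axiom (Z1) of \cite{BF}. We first check that the list is necessary.

\begin{proposition}\label{prop:nec}
If $r$ realizes $(\mZ,\lambda,f)$, then $\mZ$ is a lattice and the local axioms hold. Moreover, under the hypothesis of (C5) or (C6) there is a least member of $\mZ$ above $a\vee b$ or $X$, respectively, and it can be taken as $W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, $\mZ$ is a lattice with $0_\mZ=\cl(\zero)$, which gives (C1). Axiom (C2) follows from \eqref{eq:sub} and the fact that $Z_1$ is a flat. If (C3) fails, then every $a\in\mA(H,Z_2)$ satisfies
\[
r(a)\geq r(Z_2)-r(H)\geq r(Z_2)-r(Z_1)-\mu_r(Z_1,H)\geq r(a)>0,
\]
so $Z_2$ is not cyclic. By Parts 3 and 4 of Lemma~\ref{lem:basic}, (C4) is the submodular inequality for $Z_1$ and $Z_2$.

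In (C5), the atoms $a,b,c$ are distinct, and the line $a\vee b$ is cyclic by Lemma~\ref{lem:basic}(5). In (C6), a free cover $H\lessdot X$ would have $H=Z$ by Lemma~\ref{lem:basic}(1), which is impossible as $f(a)\neq f(c)$. So $X$ is cyclic. In each case the closure of this cyclic element is the required $W$.
\end{proof}

\begin{theorem}\label{th:local}
A triple $(\mZ,\lambda,f)$ is realizable if and only if $\mZ$ is a lattice and the local axioms hold. This can be decided in polynomial time. The realization is unique, and is given by
\begin{equation}\label{eq:rank}
r(X)=\min_{Z\in\mZ}\bigl(\lambda(Z)+\mu_f(X\wedge Z,X)\bigr).
\end{equation}
\end{theorem}

For the rest of this section we assume the local axioms, and we define
\begin{equation}\label{eq:rho}
\rho(X)=\min\Bigl\{\lambda(Z)+f(S):Z\in\mZ,\ S\subseteq\mA,\ X\leq Z\vee\bigvee S\Bigr\}.
\end{equation}
By (C1) and (C2) we have $\lambda\geq0$ and $\rho(\zero)=0$. It is clear that $\rho$ is increasing and that $\rho(X\vee a)\leq\rho(X)+f(a)$ for $a\in\mA$.

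\begin{definition}
A \emph{presentation} of $X\in\mL$ is a chain $Z=F_0\lessdot\cdots\lessdot F_k$ with $Z\in\mZ$ and $X\leq F_k$, such that $f$ has a constant value $w_i>0$ on each layer $\mA(F_{i-1},F_i)$, and $\rho(X)=\lambda(Z)+\sum_iw_i$.
\end{definition}

Chains with constant layers are also central in \cite{BF}, where they are obtained from the global axiom. The next lemma derives them from (C5) and (C6).

\begin{lemma}\label{lem:exist}
Every $X\in\mL$ has a presentation.
\end{lemma}

\begin{proof}
Among the pairs $(Z,S)$ that attain the minimum in \eqref{eq:rho}, choose one with $Z$ maximal and, subject to this, $S$ minimal. List $S$ as $s_1,\dots,s_k$ with $f(s_1)\leq\dots\leq f(s_k)$, and put $F_i=Z\vee s_1\vee\dots\vee s_i$. By the minimality of $S$ we have $F_{i-1}\lessdot F_i$, and so $f(s_i)>0$ by (C1). We show by induction on $i$ that $f(c)=f(s_i)$ for all $c\in\mA(F_{i-1},F_i)$.

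Replacing $s_i$ by $c$ does not change $F_k$, so $f(c)\geq f(s_i)$. Suppose that $f(c)>f(s_i)$. The line $c\vee s_i$ meets $F_{i-1}$ in an atom $b$, and $c\leq b\vee s_i$.

If $b\leq Z$, then (C6) gives $W\geq Z\vee s_i$ with $\lambda(W)\leq\lambda(Z)+f(s_i)$. The pair $(W,S\setminus\{s_i\})$ contradicts the maximality of $Z$.

Otherwise $b\in\mA(F_{j-1},F_j)$ for some $j<i$, and $f(b)=f(s_j)\leq f(s_i)$ by induction. Now (C5) gives $W\geq b\vee s_i$ with $\lambda(W)\leq f(s_j)+f(s_i)$. By (C4) we have $\lambda(Z\vz W)\leq\lambda(Z)+\lambda(W)$. Since $F_j=F_{j-1}\vee b$, the pair $(Z\vz W,\,S\setminus\{s_i,s_j\})$ also attains the minimum in \eqref{eq:rho}. This again contradicts the maximality of $Z$.
\end{proof}

\begin{lemma}\label{lem:pres}
Let $Z=F_0\lessdot\cdots\lessdot F_k$ be any presentation of $X$.
\begin{enumerate}
\item We have $F_k=X\vee Z$ and $\rho(F_k)=\rho(X)=\lambda(Z)+\mu_f(X\wedge Z,X)$.
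\item If $k\geq1$ and $H=X\wedge F_{k-1}$, then $H\lessdot X$, and $\rho(X)-\rho(H)=f(a)=w_k$ for all $a\in\mA(H,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set of $i$ with $X\wedge F_{i-1}\neq X\wedge F_i$. For $i\in J$ these two elements form a cover, and we choose an atom $x_i$ in its layer. Then $x_i\in\mA(F_{i-1},F_i)$ and $X=(X\wedge Z)\vee\bigvee_{i\in J}x_i$. Hence
\[
\rho(X)\leq\lambda(Z)+\mu_f(X\wedge Z,X)\leq\lambda(Z)+\sum_{i\in J}w_i\leq\rho(X).
\]
Equality holds throughout, so $J=\{1,\dots,k\}$ and $X\vee Z=F_k$. By \eqref{eq:rho} we have $\rho(F_k)\leq\rho(X)$, which completes Part 1. Similarly $\rho(H)\leq\rho(F_{k-1})\leq\rho(X)-w_k$, while $\rho(X)\leq\rho(H)+f(x_k)$. This gives Part 2.
\end{proof}

\begin{lemma}\label{lem:rank}
The function $\rho$ is a rank function, and $\rho|_{\mA}=f$.
\end{lemma}

\begin{proof}
We prove the submodular inequality for $X,Y$ by induction on $\h(X)+\h(Y)$. Take a presentation of each. If both have length zero, then there are $Z_1\geq X$ and $Z_2\geq Y$ in $\mZ$ with $\rho(X)=\lambda(Z_1)$ and $\rho(Y)=\lambda(Z_2)$. With $M=Z_1\wz Z_2$, axiom (C4) gives
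\[
\rho(X)+\rho(Y)\geq\lambda(Z_1\vz Z_2)+\lambda(M)+\mu_f(M,Z_1\wedge Z_2)\geq\rho(X\vee Y)+\rho(X\wedge Y).
\]

Otherwise, by symmetry, we may take $H\lessdot X$ and $w=w_k$ as in Lemma~\ref{lem:pres}(2). If $X\wedge Y\leq H$, then $X\wedge Y=H\wedge Y$, and $X\vee Y=H\vee Y\vee a$ for any $a\in\mA(H,X)$. If not, choose $a\in\mA(H,X)$ below $Y$; then $X\vee Y=H\vee Y$ and $X\wedge Y=(H\wedge Y)\vee a$. In both cases, induction gives
\[
\rho(X\vee Y)+\rho(X\wedge Y)\leq\rho(H\vee Y)+\rho(H\wedge Y)+w\leq\rho(H)+\rho(Y)+w=\rho(X)+\rho(Y).
\]

For an atom $a$ we have $\rho(a)\leq f(a)$. By Lemma~\ref{lem:pres}(1), there is $Z\in\mZ$ such that either $\rho(a)=\lambda(Z)+f(a)$, or $a\leq Z$ and $\rho(a)=\lambda(Z)$. Hence $\rho(a)\geq f(a)$ by (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency we show that $\rho$ is a realization. We start with an inequality whose Boolean case is in \cite{Cs}. Let $Z,W\in\mZ$ and $M=Z\wz W$. By (C2), $\lambda(W)\leq\lambda(M)+\mu_f(M,W\wedge Z)+\mu_f(W\wedge Z,W)$. Together with (C4), this yields
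\begin{equation}\label{eq:join}
\lambda(Z\vz W)\leq\lambda(Z)+\mu_f(W\wedge Z,W).
\end{equation}

Let $W\in\mZ$, and let $Z=F_0\lessdot\cdots\lessdot F_k$ be a presentation of $\cl(W)$. It is also a presentation of $W$. By Lemma~\ref{lem:pres}(1), \eqref{eq:join} and (C2),
\[
\lambda(W)\geq\rho(W)=\lambda(Z)+\mu_f(W\wedge Z,W)\geq\lambda(Z\vz W)\geq\lambda(W).
\]
Thus $\rho(W)=\lambda(W)$, and $Z\leq W$ because $\lambda$ is strictly increasing. It follows that $\cl(W)\leq F_k=W\vee Z=W$, so $W$ is a flat.

Suppose that $H\lessdot W$ is free of weight $w$. Then $H$ is a flat, so by Lemma~\ref{lem:pres}(1) a presentation of $H$ ends at $H$. If it starts at $Z$, then $Z\leq H$ and $\lambda(W)=\rho(H)+w=\lambda(Z)+\mu_f(Z,H)+w$, contrary to (C3). So $W$ is cyclic.

Conversely, let $X$ be a cyclic flat. By Lemma~\ref{lem:pres}(2), a presentation of $X$ has length zero. Hence $X\leq Z$ and $\rho(X)=\rho(Z)$ for some $Z\in\mZ$, and $X=Z$ since $X$ is a flat. Therefore $\rho$ realizes $(\mZ,\lambda,f)$. It is given by \eqref{eq:rank}, in view of \eqref{eq:rho} and Lemma~\ref{lem:pres}(1).

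Any realization $r$ satisfies $r\leq\rho$ by \eqref{eq:sub}. For $Z=\cyc(\cl(X))$, computed with respect to $r$, Lemma~\ref{lem:basic}(3) gives $r(X)=\lambda(Z)+\mu_f(Z,\cl(X))\geq\rho(X)$. So $r=\rho$. Finally, the number of instances of the axioms is polynomial in $v$ and $|\mZ|$, and each can be tested in polynomial time.
\end{proof}

\section{Characterizing Cyclic Flats Without Atom Weights}\label{sec:positive}

We now suppose that $f$ is not given. Call $(\mZ,\lambda)$ \emph{admissible} if $\mZ$ is a lattice, $\lambda(0_\mZ)=0$, $\lambda$ is strictly increasing and $\delta\geq0$. Realizable pairs are admissible, by Proposition~\ref{prop:nec}.

\begin{definition}
The \emph{defect} of a lattice $\mZ\subseteq\mL$ is the maximum of $\h(Z_1\wedge Z_2)-\h(Z_1\wz Z_2)$ over $Z_1,Z_2\in\mZ$. For an admissible pair $(\mZ,\lambda)$ and an atom $a$, let $u(a)$ be the least of the following numbers:
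\begin{enumerate}
\item $\lambda(1_\mZ)+1$;
\item $\lambda(Z)$, for $Z\in\mZ$ with $a\leq Z$;
\item $\delta(Z_1,Z_2)$, for $Z_1,Z_2\in\mZ$ with $a\in\mA(Z_1\wz Z_2,\,Z_1\wedge Z_2)$.
\end{enumerate}
\end{definition}

Axioms (C5) and (C6) are preserved under pointwise maxima of atom weights. This allows us to use propagation, as for the max-closed constraints of Jeavons and Cooper \cite{JC}.

\begin{lemma}\label{lem:star}
Let $(\mZ,\lambda)$ be admissible. Among the functions $f$ with $0\leq f\leq u$ that satisfy (C5) and (C6), there is a greatest one, $f^*$. Its values are values of $u$, and it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Start with $f=u$. Whenever $a,b,c$ violate (C5), lower $f(c)$ to $\max\{f(a),f(b)\}$. Whenever $Z,a,c$ violate (C6), lower $f(c)$ to $f(a)$. All values stay in $u(\mA)$, so after at most $v^2$ steps we reach a function $f^*$ that satisfies both axioms.

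Suppose that $g$ satisfies both axioms, and that $g\leq f$ before a step of the first kind. No $W\geq a\vee b$ in $\mZ$ has $\lambda(W)\leq g(a)+g(b)$, so $g(c)\leq\max\{g(a),g(b)\}$. Hence $g\leq f$ after the step. In a step of the second kind we obtain $g(c)\leq g(a)$ in the same way. Thus $g\leq u$ implies $g\leq f^*$.
\end{proof}

\begin{theorem}\label{th:canonical}
Let $\mZ\subseteq\mL$ be a lattice of defect at most one. Then $(\mZ,\lambda)$ is realizable if and only if it is admissible and $(\mZ,\lambda,f^*)$ satisfies (C1)--(C3). In that case $(\mZ,\lambda,f^*)$ has a realization $r^*$, and every realization $r$ of $(\mZ,\lambda)$ satisfies $r\leq r^*$ on $[\zero,1_\mZ]$. If $\lambda$ is integer-valued, then so is $r^*$.
\end{theorem}

\begin{proof}
Let $(\mZ,\lambda)$ be admissible. If $Z_1\wz Z_2\lessdot Z_1\wedge Z_2$ and $a$ is in the layer of this cover, then
\[
\mu_{f^*}(Z_1\wz Z_2,\,Z_1\wedge Z_2)\leq f^*(a)\leq u(a)\leq\delta(Z_1,Z_2).
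\]
So $f^*$ satisfies (C4)--(C6), and the condition is sufficient by Theorem~\ref{th:local}.

Now let $r$ realize $(\mZ,\lambda)$. Put $f=r|_\mA$ and $g=\min\{f,\lambda(1_\mZ)+1\}$. By Lemma~\ref{lem:basic}, each cover $Z_1\wz Z_2\lessdot Z_1\wedge Z_2$ is free, and by (C4) its weight is at most $\delta(Z_1,Z_2)$. Therefore $g\leq u$. If $g(a)<g(c)$, then $g(a)=f(a)<f(c)$, so $g$ inherits (C5) and (C6) from $f$. Lemma~\ref{lem:star} gives $g\leq f^*\leq u$, and hence $f^*$ satisfies (C1).

Below $1_\mZ$ we have $f=g\leq f^*$. Axioms (C2) and (C3) involve only atoms below $1_\mZ$, and remain true when their weights increase. So $f^*$ satisfies them. The assertions on $r^*$ follow from \eqref{eq:rank}.
\end{proof}

\begin{corollary}\label{cor:three}
If $\h(\one)\leq3$, then Theorem~\ref{th:canonical} applies to every lattice $\mZ\subseteq\mL$, and the weighted problem can be solved in polynomial time.
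\end{corollary}

\begin{proof}
The meet of two incomparable elements of $\mL$ has height at most one.
\end{proof}

When the ranks are not prescribed, we can go one step higher.

\begin{theorem}\label{th:four}
Let $\h(\one)\leq4$. A set $\mZ\subseteq\mL$ is realizable if and only if it is a lattice and none of its members covers $0_\mZ$ in $\mL$.
\end{theorem}

\begin{proof}
If $\cl(\zero)\lessdot X$, then $0<r(a)\leq r(X)\leq r(a)$ for every $a$ in the layer of this cover, so $X$ is not cyclic. This proves necessity.

Conversely, put $k(X)=\h(X)-\h(0_\mZ)$. Let $\lambda(Z)=0,7,9,10$ according as $k(Z)=0,2,3,4$. Let $f$ be $0$ on the atoms of $0_\mZ$ and $4$ on all other atoms. Then $\mu_f(A,B)=4(k(B)-k(A))$ for $0_\mZ\leq A\leq B$, and (C1)--(C3) follow. The hypotheses of (C5) and (C6) never hold.

It remains to check (C4) for incomparable $Z_1,Z_2$. Since $\lambda\leq\min\{10,4k\}$, it suffices to show that $\lambda(Z_1)+\lambda(Z_2)\geq10+4k(Z_1\wedge Z_2)$. This is clear if $k(Z_1\wedge Z_2)\leq1$. Otherwise $k(Z_1\wedge Z_2)=2$ and $k(Z_1)=k(Z_2)=3$, and both sides equal $18$.
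\end{proof}

In arbitrary height, the difficulty of both problems is controlled by the number of thick lines.

\begin{theorem}\label{th:LP}
The weighted and unweighted problems belong to NP. Each can be solved in time $v^{O(t)}$ times a polynomial in the size of the input.
\end{theorem}

\begin{proof}
We may assume that $\mZ$ is a lattice. Suppose that, for each interval $A<B$ of each factor of $\mL$, we know a lightest and a heaviest atom of $\mA(A,B)$ under $f$, and whether their weights are equal. Running the greedy algorithm in each factor then expresses every value of $\mu_f$ as a known sum of atom weights. Each layer lies in one factor, so the maximum in (C3) is attained at a known atom. Axiom (C5) need only be imposed for the two lightest atoms of each line, and (C6) for the lightest atom of each layer, and we know for which lines and layers their hypotheses hold. By Proposition~\ref{prop:nec} we may take $W$ to be the least member of $\mZ$ above the element concerned, and discard the case if there is none. The axioms thus become polynomially many weak or strict linear inequalities in $\lambda$ and $f$. Such a system can be solved in polynomial time \cite{Schrijver}.

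The ordering of $\mA$ by $f$, with ties, provides this information, and is itself described by linear conditions. It is therefore a certificate of realizability.

Less is enough. In each factor of height two with at least five atoms, specify the two lightest and the two heaviest atoms, and require the other weights to lie weakly between these pairs. Let $U$ consist of the specified atoms and all atoms of the remaining factors of height at least two, and specify the ordering of $U$. This provides the information above, since in a factor of height two a set $\mA(A,B)$ is a singleton or omits at most one atom. A factor of greater height has no more atoms than lines, so $|U|\leq4t$. Hence there are only $v^{O(t)}$ linear systems to solve.
\end{proof}

\section{Hardness of the Weighted Problem}\label{sec:weighted}

We now show that the restrictions in Theorem~\ref{th:canonical}, Corollary~\ref{cor:three} and Theorem~\ref{th:LP} are needed. A \emph{formula} is a conjunction of clauses with three literals each, repetitions being allowed. Its \emph{size} is the total number of variables and clauses. Deciding satisfiability is NP-complete \cite{GJ}.

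\begin{theorem}\label{th:weighted}
Given a formula $\varphi$ of size $m$, and any $\mL$ with $\h(\one)\geq4$ and $t\geq(4m)^{17}$, one can construct in polynomial time a lattice $\mZ\subseteq\mL$ of defect two and a function $\lambda:\mZ\to\{0,1,\dots,50\}$, such that $(\mZ,\lambda)$ is realizable if and only if $\varphi$ is satisfiable.
\end{theorem}

The idea comes from Lemma~\ref{lem:basic}(5). A thick line that is not cyclic may have one atom of smaller rank than the others, and the position of that atom records a choice. We first place enough such lines in general position.

\begin{lemma}\label{lem:position}
Let $t\geq(4m)^{17}$. In polynomial time one can find lines $\ell_1,\dots,\ell_m$ and $3m+3$ distinct \emph{marked} atoms, namely three on each $\ell_i$ and three \emph{anchors} $o_1,o_2,o_3$, with the following properties.
\begin{description}
\item[(G1)] Each $\ell_i$ contains exactly three marked atoms, and every other line contains at most two.
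\item[(G2)] For each unmarked atom $a$ on some $\ell_i$, there is $j$ such that $o_j$ is the only marked atom on $a\vee o_j$.
\end{description}
\end{lemma}

\begin{proof}
If at least $m+3$ factors contain a thick line, take the lines and the anchors from different factors. A line joining atoms of different factors has no third atom, so (G1) and (G2) hold.

Otherwise some factor has at least $t/(3m)>1$ lines, and we work inside it. It is a projective space of order $q$ with $N$ atoms, say. Put $\varepsilon=(q+1)/N$. From $(q+1)^2\leq2N$ and $N^2\geq t/(3m)$ we get $\varepsilon^4\leq12m/t$, and hence $\varepsilon<1/(150m^4)$.

We choose the lines one at a time. Suppose that $s\leq3m$ atoms have been marked. Pick a random line and three distinct random atoms on it. The line contains a given atom with probability $\varepsilon$, and each of the three atoms lies on a given line with probability $\varepsilon$. Since $(s+3s^2)\varepsilon<1$, there is a choice in which the line contains no old marked atom and no new atom is collinear with two old ones. Such a choice preserves (G1), and can be found by exhaustive search.

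We then choose the anchors one at a time. A \emph{spoke} is a line joining an anchor to another marked atom. At each step, let $B$ consist of the atoms marked so far and the atoms in which an existing spoke meets some $\ell_i$. Then $|B|\leq(3m+2)(2m+1)\leq15m^2$, so $\binom{|B|}{2}\varepsilon<1$. We may therefore choose the next anchor off all lines that join two atoms of $B$. This preserves (G1). The new spokes contain no unmarked atom of $B$, and meet one another only in the new anchor. By induction, an unmarked atom $a$ on some $\ell_i$ lies on at most one spoke. The anchors are not collinear, so the three lines $a\vee o_j$ are not all equal, and (G2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
Assign the lines $\ell_i$ of Lemma~\ref{lem:position} to the variables and clauses of $\varphi$. On the line of a variable $y$, label two of the marked atoms by $y$ and $\neg y$. On the line of a clause, label the three marked atoms by its literals. No other atom is labelled.

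Let $\mZ$ consist of $\zero$, $\one$, all planes, and all lines other than $\ell_1,\dots,\ell_m$. This is a lattice: the join of two incomparable members is their join in $\mL$ if that is a plane, and is $\one$ otherwise. Every $\ell_i$ is the meet of two planes, so the defect is two. Put $\lambda(\zero)=0$, $\lambda(\one)=50$, and $\lambda(P)=49$ for every plane $P$. For a line $e\in\mZ$, put
\[
\lambda(e)=\begin{cases}
35&\text{if $e$ contains two anchors,}\\
41&\text{if $e$ contains an anchor and a labelled atom,}\\
41&\text{if $e$ contains two labelled atoms whose labels are not opposite literals,}\\
47&\text{otherwise.}
\end{cases}
\]
By (G1) these cases are disjoint.

Suppose that $r$ realizes $(\mZ,\lambda)$. The join of two planes through $\ell_i$ is a cyclic solid, whose closure must be $\one$. Hence $r(\ell_i)\leq49+49-50=48$. As a meet of flats, $\ell_i$ is a flat, and so it is not cyclic. Let $p_i\lessdot\ell_i$ be free of weight $w_i$. By Lemma~\ref{lem:basic}(5),
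\[
r(p_i)+w_i\leq48\quad\text{and}\quad r(p_i)\leq w_i,\qquad\text{so}\qquad r(p_i)\leq24.
\]
Each anchor is the meet of two lines of rank $35$ that span a plane, so $r(o_j)\leq35+35-49=21$. By (G1) and (G2), an unlabelled atom $a$ of $\ell_i$ lies on a line of rank $47$ through an anchor, so $r(a)\geq26$. It follows that every $p_i$ is labelled. The line of a variable has an unlabelled atom, so on such a line $w_i\geq26$ and $r(p_i)\leq22$.

For each line $\ell_i$ of a variable, declare the label of $p_i$ to be true. Let $\ell_j$ be the line of a clause. If the label of $p_j$ were false, it would be opposite to the label of $p_i$ for the line $\ell_i$ of some variable. We would then have $47=r(p_i\vee p_j)\leq22+24$, which is false. So every clause is satisfied.

Conversely, fix a satisfying assignment. Let $T$ consist of the anchors and, from each $\ell_i$, one atom with a true label. Extend $\lambda$ to a function $r$ on $\mL$ by giving rank $21$ to the atoms in $T$, rank $27$ to the other atoms, rank $48$ to each $\ell_i$, and rank $50$ to all elements of height at least four. Then $r$ is increasing. We check submodularity on each interval $[A,B]$ of length two.
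\begin{itemize}
\item Let $A=\zero$. If $B=\ell_i$, then $B$ has exactly one atom in $T$, and $21+27=r(B)$. If $B\in\mZ$, then $r(B)\leq47$, and $r(B)\leq41$ when $B$ has two atoms in $T$. So $r(B)<r(a)+r(b)$ for all distinct atoms $a,b$ of $B$.
\item Let $A$ be an atom. If two lines through $A$ have rank $35$, then $A$ is an anchor, and $35+35=21+49$. Any other two lines have total rank at least $35+41=27+49$.
\item If $A$ is a line, then $49+49\geq r(A)+50$. If $\h(A)\geq3$, then the middle elements have the maximum rank $50$.
\end{itemize}
Thus $r$ is a rank function. Its flats are $\one$ and the elements of height at most three. The atoms are not cyclic, and neither is $\ell_i$, which covers its atom in $T$ freely. The other lines are cyclic by the strict inequality above. The planes and $\one$ are cyclic, because their ranks exceed those of their lower covers by at most $14$, whereas all atoms have rank at least $21$. Hence $r$ realizes $(\mZ,\lambda)$.
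\end{proof}

\begin{corollary}\label{cor:NPC}
The weighted problem is NP-complete, even for defect two, on each of the following classes: the lattices $\mL(\F_q^n)$ for any fixed $n\geq4$; the lattices $\mL(\F_q^n)$ for any fixed $q$; and the powers of any fixed $\mL$ that is not Boolean.
\end{corollary}

\begin{proof}
In each class we can construct, in time polynomial in $m$, a lattice of height at least four with $t\geq(4m)^{17}$. In the first, take the least prime $q\geq(4m)^{17}$. In the second, take the least $n\geq4$ with $q^{n-1}\geq(4m)^{17}$. In the third, take the exponent $(4m)^{17}$. Now apply Theorems~\ref{th:LP} and~\ref{th:weighted}.
\end{proof}

The construction also has a consequence that needs no complexity assumption. It rules out any system of axioms in which each axiom involves a bounded number of values of $\lambda$, however the axioms may depend on $\mL$ and $\mZ$.

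\begin{corollary}\label{cor:helly}
Let $k\geq1$, $\h(\one)\geq4$ and $t\geq(16k+4)^{17}$. There is a pair $(\mZ,\lambda)$ in $\mL$ that is not realizable, such that for any $k$ members of $\mZ$ there is a realizable pair $(\mZ,\lambda')$ with $\lambda'=\lambda$ on those members.
\end{corollary}

\begin{proof}
Apply the construction to the $2k+1$ clauses
\[
y_1,\quad y_1\to y_2,\quad\dots,\quad y_{2k-1}\to y_{2k},\quad\neg y_{2k},
\]
padded by repeating literals. This formula has size $4k+1$. It is unsatisfiable, but becomes satisfiable when any clause is replaced by a tautology. The lines among $k$ given members of $\mZ$ contain at most $2k$ marked atoms, so they avoid the marked atoms of some clause. Replace that clause by a tautology, keeping the same lines and marked atoms. This leaves $\mZ$ unchanged, and changes $\lambda$ only on lines through the marked atoms of that clause.
\end{proof}

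\section{Hardness of the Unweighted Problem}\label{sec:unweighted}

In this section $\mL=\mL(\F_q^n)$. We show that the bound on the height in Theorem~\ref{th:four} is sharp.

\begin{theorem}\label{th:unweighted}
The unweighted problem is NP-complete on the lattices $\mL(\F_q^n)$ for any fixed $n\geq5$, and also for any fixed $q$.
\end{theorem}

We reduce from graph 3-colouring, which is NP-complete \cite{GJ}. Let $G$ be a graph with at least two vertices. Let $G'$ be the disjoint union of nine copies of $G$, with vertices $1,\dots,m$. We represent a vertex $i$ by a plane $I_i$ with three distinct \emph{marked} atoms $x_{i,1},x_{i,2},x_{i,3}$. A \emph{secant} is a line $x_{i,c}\vee x_{j,d}$ with $i\neq j$. We consider the following properties.
\begin{description}
\item[(P0)] No marked atom lies in two of the planes $I_i$. Each secant has only two atoms that lie in the union of these planes.
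\item[(P1)] We have $q>5m$, and no line has a non-zero meet with more than six of the $I_i$.
\item[(P2)] The sum of any six of the $I_i$ is direct.
\end{description}

\begin{lemma}\label{lem:planes}
For fixed $n\geq5$ one can find $q$ and a configuration with (P0) and (P1). For fixed $q$ one can find $n\geq5$ and a configuration with (P0) and (P2). In both cases $q^n$ and the running time are polynomial in $m$.
\end{lemma}

\begin{proof}
Fix $n\geq5$, and let $q$ be the least prime greater than $4m^2$. Identify a subspace $V$ of dimension five with the space of polynomials in $\xi$ of degree at most four. Choose distinct $\tau_1,\dots,\tau_m\in\F_q$, and let $I_i$ consist of the multiples of $(\xi-\tau_i)^2$ in $V$. Then $I_i+I_j=V$ for $i\neq j$.

A line in $V$ has a basis $P,Q$ with $\deg P<\deg Q$. As $q$ is a prime greater than four, the Wronskian $PQ'-P'Q$ is non-zero. It has degree at most six, and it vanishes at $\tau_i$ whenever the line meets $I_i$. A line not in $V$ has at most one atom in $V$, and an atom lies in at most two of the $I_i$. So (P1) holds.

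Choose the marked atoms one at a time. An atom of $I_i$ is chosen outside the spaces $I_j$ and $x\vee I_j$, for all $j\neq i$ and all earlier marked atoms $x$. None of these spaces contains $I_i$, and there are fewer than $q$ of them, so they do not cover $I_i$. Consider a secant $x\vee x'$, where $x'\leq I_i$ was chosen after $x$. Its only atom in $I_i$ is $x'$, since $x\nleq I_i$. For $j\neq i$ it has no atom in $I_j$ other than possibly $x$, since $x'\nleq x\vee I_j$. This gives (P0).

Now fix $q$, and take the least $n$ with $q^{n-17}>m^5$. Choose bases of $I_1,\dots,I_m$ one vector at a time. Each vector is chosen outside every space spanned by five earlier planes (or all of them, if there are fewer) and the earlier vectors of its own plane. There are at most $m^5$ such spaces, of dimension at most $17$, so this is possible. Then (P2) holds, and it implies (P0) for any choice of marked atoms.
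\end{proof}

Fix such a configuration, and for each $i$ choose two distinct solids that contain $I_i$.

\begin{definition}\label{def:Z}
A secant $x_{i,c}\vee x_{j,d}$ is \emph{allowed} unless $c=d$ and $ij$ is an edge of $G'$. A line is \emph{loose} if it is not an allowed secant, and either contains a marked atom or lies in some $I_i$. A plane is \emph{spanning} if it contains no marked atom, lies in no chosen solid, and contains two lines that are not loose. Let $\mZ_G$ consist of $\zero$, $\one$, the lines that are not loose, the planes that are neither spanning nor one of the $I_i$, and the chosen solids.
\end{definition}

By (P0), every line in $I_i$ is loose.

\begin{lemma}\label{lem:complete}
If $G$ is 3-colourable, then $\mZ_G$ is realizable.
\end{lemma}

\begin{proof}
Let $\kappa$ be a proper 3-colouring of $G'$ and let $T=\{x_{i,\kappa(i)}:1\leq i\leq m\}$. Any two atoms of $T$ span an allowed secant, so a loose line has at most one atom in $T$. Each $I_i$ has exactly one, and a spanning plane has none.

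Put $r(\zero)=0$. Give rank $96$ to the atoms in $T$ and rank $101$ to the others. The rank of a loose line is the sum of its two smallest atom ranks, and the rank of any other line is one less than that sum. Thus lines have ranks between $191$ and $202$. Give rank $298$ to each $I_i$, rank $300$ to spanning planes, and rank $280$ to all other planes. Give rank $299$ to the chosen solids and rank $300$ to all remaining elements. No chosen solid contains a spanning plane, so $r$ is increasing. We check submodularity on each interval $[A,B]$ of length two; for $A=\zero$ it holds by definition.
\begin{itemize}
\item Let $A$ be an atom and $B=I_i$. The lines of $B$ through $x_{i,\kappa(i)}$ have rank $197$, and the others have rank $202$. If $A\in T$, then $197+197=96+298$. If not, two lines through $A$ have total rank at least $197+202=101+298$.
\item Let $A$ be an atom and $B$ any other plane. If $B$ is spanning, then its lines have rank at least $201$, and $402\geq101+300$. Otherwise we use $191+191\geq101+280$.
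\item If $A$ is a line, then $280+280\geq202+300$. If $A$ is a plane that is not spanning, then $299+299\geq r(A)+300$. In the remaining cases the middle elements have rank $300$.
\end{itemize}
So $r$ is a rank function. Its flats are the elements of height at most two, the planes that are not spanning, the chosen solids and $\one$. Atoms are not cyclic. A loose line covers an atom of least rank freely, and $I_i$ covers each of its lines through $x_{i,\kappa(i)}$ freely. The other lines are cyclic, as their ranks are less than the sum of any two of their atom ranks. Each remaining non-zero flat exceeds its lower covers in rank by at most $89<96$, and so is cyclic. Hence $r$ realizes $\mZ_G$.
\end{proof}

\begin{lemma}\label{lem:light}
If $\mZ_G$ is realizable, then there are a set $K$ of seven indices and a set of \emph{light} atoms such that the following hold.
\begin{enumerate}
\item For each $i\notin K$, the plane $I_i$ contains a light atom $p_i$.
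\item If a loose line has two light atoms, then all its atoms are light.
\item No spanning plane is the join of two light atoms and an atom of $I_k$ with $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ realize $\mZ_G$ and put $R=r(\one)$. The plane $I_i$ is the meet of two chosen solids, so it is a flat and $r(I_i)<R$. It contains no non-zero member of $\mZ_G$, so $\cyc(I_i)=\zero$. By Lemma~\ref{lem:basic}(3) there is a chain of free covers $\zero\lessdot p_i\lessdot L_i\lessdot I_i$. Let $\gamma_i$ be the weight of the last cover. By Lemma~\ref{lem:basic}(5), the middle cover has weight at least $r(p_i)$, and all atoms of $I_i$ have rank at most $\gamma_i$. Therefore
\[
2r(p_i)+\gamma_i\leq r(I_i)<R.
\]
Let $K$ index seven smallest values $\gamma_i$, and let $\gamma=\max_{k\in K}\gamma_k$. Call an atom $a$ light if $2r(a)+\gamma<R$. Part 1 follows.

A line in $I_i$ is not cyclic, since $\cyc(I_i)=\zero$. Any other loose line contains a marked atom, so all planes through it belong to $\mZ_G$. It is therefore a flat outside $\mZ_G$, and again is not cyclic. Part 2 now follows from Lemma~\ref{lem:basic}(5).

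A spanning plane is the join of two cyclic lines, and the only member of $\mZ_G$ above it is $\one$. So it has rank $R$. Two light atoms and an atom of $I_k$, with $k\in K$, have total rank less than $R$. This gives Part 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unweighted}]
The set $\mZ_G$ can be constructed in polynomial time. By Theorem~\ref{th:LP} and Lemmas~\ref{lem:planes} and~\ref{lem:complete}, it remains to deduce from Lemma~\ref{lem:light} that $G$ is 3-colourable. Note that at least two of the nine copies of $G$ avoid $K$, and that more than six indices lie outside $K$.

\medskip\noindent\textbf{Case 1: (P1) holds.}
We first show that every line $e$ with two light atoms contains a marked atom. Suppose not, and use (P1) to choose $k\in K$ with $e\wedge I_k=\zero$. No plane or solid through $e$ contains $I_k$. As $q>5m$, there is an atom $z\leq I_k$ outside the $3m$ planes $e\vee x$ with $x$ marked, and outside the at most $2m$ chosen solids through $e$. The plane $e\vee z$ has no marked atom and lies in no chosen solid. It has at most $m$ loose lines, at most one in each $I_i$. So it is spanning, contrary to Lemma~\ref{lem:light}(3).

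Next we show that no line $e$ consists entirely of light atoms. Suppose that one does. By (P1), some $p_i$ with $i\notin K$ lies off $e$. Let $a$ be any light atom off $e$. One of the $q+1>3m$ lines joining $a$ to the atoms of $e$, say $e'$, contains no marked atom except possibly $a$. By the previous paragraph $a$ is marked. Thus every light atom off $e$ is marked. But $e'$ has exactly one marked atom, so it is loose, and all its atoms are light. An atom of $e'$ other than $a$ and $e\wedge e'$ is then light, unmarked and off $e$, which is a contradiction.

By Lemma~\ref{lem:light}(2), it follows that any two light atoms span an allowed secant. By (P1), the atoms $p_i$ with $i\notin K$ are not all equal, so each lies on a secant. By (P0) we have $p_i=x_{i,\kappa(i)}$ for some $\kappa(i)\in\{1,2,3\}$. Since all secants $p_i\vee p_j$ are allowed, $\kappa$ is a proper colouring of $G'-K$, which contains a copy of $G$.

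\medskip\noindent\textbf{Case 2: (P2) holds.}
Suppose that $G$ is not 3-colourable, and consider a copy of $G$ that avoids $K$. We claim that there is a light unmarked atom in $I_i\vee I_j$ for some vertices $i,j$ of this copy. This is clear if some $p_i$ of the copy is unmarked. Otherwise the $p_i$ define a colouring of the copy, which has a monochromatic edge $ij$. The secant $p_i\vee p_j$ is then loose, and any third atom on it is light and unmarked.

Take such atoms $a$ and $b$ from two different copies, and an unmarked atom $z\leq I_k$ with $k\in K$. These three atoms lie in sums of planes over disjoint sets of indices, with at most five indices in all. By (P2), $a\vee b\vee z$ is a plane, and its meet with any $I_s$ is one of $\zero,a,b,z$. So it contains no marked atom and no loose line. It lies in no chosen solid, because two planes in a solid share a line. It is therefore spanning, contrary to Lemma~\ref{lem:light}(3).
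\end{proof}

\section{Final Comments}\label{sec:final}

We close by relating the local axioms to earlier ones, and by noting the limits of our results.

\begin{remark}\label{rem:BF}
The function \eqref{eq:rank} is the convolution $\rho_{(\lambda,f)}$ of \cite{BF}, because $\mu_f(X\wedge Z,X)$ is the least value of $\mu_f(\zero,Y)$ over the complements $Y$ of $X\wedge Z$ in $[\zero,X]$. Theorem~\ref{th:local} therefore gives the conclusion of \cite[Theorem 5.6]{BF}, together with the equality $\rho_{(\lambda,f)}|_\mA=f$.

The bound $f(a)\leq\lambda(Z)$ in (C1) is one of the axioms of \cite{Cs}. It is absent from \cite[Definition 5.4]{BF}, and some such condition has to be added there. Indeed, let $\mZ=\mL=\{\zero,\one\}$, with $\lambda(\zero)=0$, $\lambda(\one)=1$ and $f(\one)=2$. The six axioms of \cite{BF} hold, but $\one$ is an atom of positive rank and so is not cyclic. None of our proofs uses that theorem.
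\end{remark}

\begin{remark}
On a Boolean lattice, the hypotheses of (C5) and (C6) never hold, and (C1)--(C4) are equivalent to the axioms of \cite{Cs}. These hypotheses also never hold when $f$ is $0$ below $0_\mZ$ and $1$ elsewhere. For integer-valued $\lambda$ we then recover the axioms of \cite{BdM} and \cite{AB}.
\end{remark}

\begin{example}
Neither of the two new axioms can be omitted. In $\mL(\F_2^2)$, let $\mZ=\{\zero\}$ and $\lambda(\zero)=0$, and give the atoms the weights $1,1,2$. Only (C5) fails. In $\mL(\F_2^3)$, let $\mZ=\{\zero,\ell\}$ for a line $\ell$, with $\lambda(\zero)=0$ and $\lambda(\ell)=3$. Give weight $1$ to one atom off $\ell$, and weight $2$ to all other atoms. Only (C6) fails.
\end{example}

\begin{remark}
Theorem~\ref{th:weighted} applies to every finite complemented modular lattice of height at least four with enough thick lines. Theorem~\ref{th:unweighted} is proved only for subspace lattices, and we have not classified the reducible lattices of height at least five for which the unweighted problem is hard. The original problem of Bonin and de Mier \cite[Problem 6.1]{BdM} is also not settled here. On a Boolean lattice, Theorem~\ref{th:LP} solves its real-valued version by a single linear program, whereas a matroid requires an integer solution with atom ranks at most one.
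\end{remark}

\end{document}
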